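\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath, amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}

\def\RR{{\mathbb R}}
\def\DD{{\mathbb D}}
\def\dd{{\mathrm d}}
\def\DDD{{\mathrm D}}
\def\eps{\varepsilon}
\def\va{\varphi}
\def\F{{\cal F}}

\begin{document}

\title{Short Proofs of Invariance and Comparison\\ for Stochastic Delay Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the invariance theorem and the comparison principle of Chueshov and Scheutzow for Kunita-type delay equations. The comparison principle is reduced to the ordinary Gronwall lemma by a scalar integrating factor, with no stochastic flow, no perturbed equations and no moment estimates. The invariance theorem is reduced to one application of the chain rule. We also discuss when the exceptional null set in the comparison principle can be chosen independently of the initial data.
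\end{abstract}

\section{Introduction}
This paper is concerned with the two main results of Chueshov and Scheutzow \cite{CS} on stochastic functional differential equations (sfde's): the invariance theorem \cite[Theorem 3.4]{CS} and the comparison principle \cite[Theorem 4.2]{CS}. We prove them as Theorems~\ref{th-inv} and \ref{th-cp}, without using any auxiliary result of \cite{CS}.

The larger simplification is in the comparison principle. The original proof converts the sfde into a random equation by means of a stochastic flow of diffeomorphisms and the generalized It\^o formula. It then treats strict inequalities and removes the strictness by two limit passages, which rest on well-posedness of the random equation. We work only with the two given solutions. Each coordinate of their difference becomes differentiable after division by a stochastic exponential, and quasimonotonicity bounds the derivative from above by the size of the violation of order. Gronwall's lemma then applies path by path, so random Lipschitz constants and random time intervals cause no extra work.

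For the invariance theorem we keep the first-exit strategy of \cite{CS}, which goes back to Seifert \cite{Sei} and is built into the hypotheses. Here the gain is in the central computation: the successive expansions of the integral equation and of the inverse flow are replaced by a single differentiation. It also suffices that the flow maps the set into itself rather than onto itself.

The deterministic and the non-delay theories are presented in \cite{Sm} and \cite{Chu}, and scalar delay equations with jumps are compared in \cite{BY}. The closest later work known to us is that of Huang and Wang \cite{HW}. They prove an almost sure comparison theorem on all of $\RR^d$, allowing jumps and non-Lipschitz coefficients, by smoothing the positive part and applying the Burkholder--Davis--Gundy and Bihari inequalities. Their result does not cover Kunita-type noise or drifts which are quasimonotone on a convex subset only. Our tools have well-known sources. Linearization by a stochastic exponential is classical for scalar equations, see \cite[Chapter V]{Pr}. Lemma~\ref{le-drift} adapts to convex sets the estimate which \cite{HW} obtain from the minimum of two segments, and it does so by contracting towards an interior point, as in Robinson's error bound \cite{Ro}.

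Section~\ref{sect2} fixes the setting. Section~\ref{sect3} treats invariance and Section~\ref{sect4} treats comparison; the two proofs are complete at that point.

Section~\ref{sect5} is a supplement on null sets. In \cite{CS} solutions are taken to be defined for all initial data simultaneously, on the basis of a well-posedness statement. We show that whenever this statement holds, so does the simultaneous form of the comparison principle (Corollary~\ref{co-all}). Example~\ref{ex} shows that both can fail at the lowest regularity admitted in \cite{CS}.

\section{Preliminaries}\label{sect2}
We give $\RR^d$ the maximum norm and, for $r>0$, we give $C=C([-r,0],\RR^d)$ the supremum norm $\|\cdot\|$. Inequalities and positive parts are taken coordinatewise and pointwise. The segments of a path $x$ are $x_t(u)=x(t+u)$, $u\in[-r,0]$. For $\DD\subseteq\RR^d$, the set of $\DD$-valued elements of $C$ is denoted by $C_\DD$. All random objects live on a space $(\Omega,\F,(\F_t),{\mathbf P})$ with the usual conditions, and we mostly suppress $\omega$. The following hypotheses are those of \cite{CS}.
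\medskip

\noindent{\bf Hypothesis (M).} The fields $M^i(t,x)$, $i=1,\dots,d$, are continuous on $[0,\infty)\times\RR^d$ and, for fixed $x$, are local martingales starting at $0$. Moreover
\[
\langle M^i(\cdot,x),M^j(\cdot,y)\rangle_t=\int_0^t a^{ij}(u,x,y)\,\dd u
\]
with predictable $a^{ij}$. For some $\delta\in(0,1)$ and some process $A$ with locally integrable paths, $a^{ij}$ and every entry $\bar a$ of $\DDD_x\DDD_ya^{ij}$ satisfy
\begin{gather*}
|a^{ij}(t,x,y)|\le A(t)(1+|x|)(1+|y|),\qquad |\bar a(t,x,y)|\le A(t),\\
|\bar a(t,x,y)-\bar a(t,x,y')-\bar a(t,x',y)+\bar a(t,x',y')|\le A(t)|x-x'|^\delta|y-y'|^\delta .
\end{gather*}

\noindent{\bf Hypothesis (G).} The $\RR^d$-valued drift $G(t,\eta)$ is $\F_t$-measurable for fixed $(t,\eta)\in[0,\infty)\times C$. For each $\omega$ it is continuous in $(t,\eta)$, and Lipschitz in $\eta$ uniformly on bounded subsets of $[0,\infty)\times C$.
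\medskip

The equation under study is
\begin{equation}\label{sfde}
\dd x(t)=G(t,x_t)\,\dd t+M(\dd t,x(t)),\quad t\ge s,\qquad x_s=\eta,
\end{equation}
with $s\ge0$ and $\F_s$-measurable $\eta$. Solutions are continuous, adapted and considered up to explosion. We need one basic property of the Kunita integral \cite[Section 3.2]{Ku}: for continuous adapted $x,y$ the integrals below are continuous local martingales, and
\begin{equation}\label{bracket}
\Big\langle\int_s^\cdot M^i(\dd u,x(u)),\int_s^\cdot M^j(\dd u,y(u))\Big\rangle_t=\int_s^t a^{ij}(u,x(u),y(u))\,\dd u .
\end{equation}

The remaining notation is needed to state the invariance theorem and is not used in the proof of the comparison principle. Fix a decomposition $G(t,\eta)=H(t,\eta)+b(t,\eta(0))$ in which both terms satisfy {\bf (G)}, and $\DDD_xb$ is bounded and H\"older continuous in $x$, locally uniformly in $t$. By \cite[Theorem 4.6.5]{Ku}, the equation $\dd\psi=b(t,\psi)\,\dd t+M(\dd t,\psi)$ generates $C^1$-diffeomorphisms $\Psi_{s,t}$ of $\RR^d$ such that $\Psi_{s,s}={\rm id}$, $\Psi_{s,u}=\Psi_{t,u}\circ\Psi_{s,t}$, and $\Psi_{s,t}(x)$, $\DDD\Psi_{s,t}(x)$ are continuous in $(s,t,x)$. Put $\Psi_t=\Psi_{0,t}$. The {\em random equation} associated with \eqref{sfde} in \cite{MS,CS} is
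\begin{equation}\label{rde}
x(t)=\Psi_t(\zeta(t)),\quad \dot\zeta(t)=\{\DDD\Psi_t(\zeta(t))\}^{-1}H(t,x_t),\quad t\ge s,\qquad x_s=\eta .
\end{equation}
It is written in \cite{CS} in integrated form, which is equivalent because the integrand is continuous.

\section{Deterministic invariant regions}\label{sect3}
Let $\DD\subseteq\RR^d$ be closed and nonempty. The assumption on the drift in \cite{CS} is the following.
\medskip

\noindent{\bf Hypothesis (G$_\eps$).} There are drifts $H_\eps+b$, $0<\eps\le\eps_0$, satisfying {\bf (G)} such that for each $\omega$:
\begin{itemize}
\item[(i)] on bounded time intervals, $|H_\eps(t,\eta)|\le c(1+\|\eta\|^\gamma)$ for some $c$ and $\gamma\in[0,1)$;
\item[(ii)] $H_\eps\to H$ pointwise on $[0,\infty)\times C_\DD$ as $\eps\to0$;
\item[(iii)] for all $\eps$, $t$ and $\eta\in C_\DD$ there is $\alpha>0$ with $\eta(0)+hH_\eps(t,\eta)+hu\in\DD$ whenever $0<h\le\alpha$ and $|u|\le\alpha$;
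\item[(iv)] for all initial data, the solutions $y^\eps$ of \eqref{rde} with $H_\eps$ in place of $H$ converge at each $t\ge s$ to the solution $x$ of \eqref{rde}.
\end{itemize}
Hypothesis {\bf (M$_\DD$)} of \cite{CS} requires $\Psi_{s,t}(\DD)=\DD$. We need only one inclusion.

\begin{Theorem}\label{th-inv}
Assume {\bf (M)}, {\bf (G)}, {\bf (G$_\eps$)}, and that $\Psi_{s,t}(\DD)\subseteq\DD$ for all $s\le t$ and all $\omega$. Then for every $\omega\in\Omega$, $s\ge0$ and $\eta\in C_\DD$, the solution $x$ of \eqref{rde} satisfies $x(t)\in\DD$ for all $t\ge s$.
\end{Theorem}
\noindent{\bf Proof.}
By (iv) and closedness it suffices to treat $y(t)=y^\eps(t)=\Psi_t(\zeta(t))$. Suppose that $\tau=\inf\{t\ge s:y(t)\notin\DD\}$ is finite; then $y_\tau\in C_\DD$. Freeze the flow at time $\tau$ and set $v(t)=\Psi_\tau(\zeta(t))$ for $t\ge\tau$. Then $v(\tau)=y(\tau)$ and
\[
\dot v(\tau)=\DDD\Psi_\tau(\zeta(\tau))\,\dot\zeta(\tau)=H_\eps(\tau,y_\tau).
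\]
By (iii), $v(t)\in\DD$ for all $t\ge\tau$ close to $\tau$. For these $t$ we get $y(t)=\Psi_{\tau,t}(v(t))\in\DD$, contrary to the definition of $\tau$.
\hfill$\Box$
\smallskip

Uniqueness was not used: the argument applies to every pointwise limit of solutions $y^\eps$.

\section{Comparison theorem for sfde's}\label{sect4}
From now on we assume, as in \cite[Section 4]{CS}, that $M^i(t,x)$ depends on $x$ only through $x^i$. Accordingly we regard $M^i$ and $a^{ii}$ as functions of scalar space variables. Let $M$ satisfy {\bf (M)}, let $G$ and $\bar G$ satisfy {\bf (G)}, and let $x,y$ solve
\begin{equation}\label{pair}
\begin{aligned}
\dd x^i(t)&=G^i(t,x_t)\,\dd t+M^i(\dd t,x^i(t)),&\qquad x_s&=\eta,\\
\dd y^i(t)&=\bar G^i(t,y_t)\,\dd t+M^i(\dd t,y^i(t)),&\qquad y_s&=\eta_*,
\end{aligned}
\end{equation}
for $i=1,\dots,d$. Below, $\tau>s$ always denotes a time before either solution explodes.

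\begin{Definition}
{\rm For a given $\omega$, the drift $G$ is {\em quasimonotone} on $[s,\tau]\times\DD$ if $G^i(t,\va)\le G^i(t,\chi)$ for all $i$, all $t\in[s,\tau]$ and all $\va,\chi\in C_\DD$ with $\va\le\chi$ and $\va^i(0)=\chi^i(0)$.}
\end{Definition}

\begin{Theorem}[Comparison Principle]\label{th-cp}
For almost every $\omega$ the following holds. Let $\tau>s$ and let $\DD$ be a closed convex set with nonempty interior, such that $x_t,y_t\in C_\DD$ for $t\in[s,\tau]$ and $G$ is quasimonotone on $[s,\tau]\times\DD$.
\begin{enumerate}
\item If $\eta\le\eta_*$ and $G\le\bar G$ on $[s,\tau]\times C_\DD$, then $x\le y$ on $[s,\tau]$.
\item If $\eta\ge\eta_*$ and $G\ge\bar G$ on $[s,\tau]\times C_\DD$, then $x\ge y$ on $[s,\tau]$.
\end{enumerate}
\end{Theorem}

The null set does not depend on $\tau$ or $\DD$, so both may be arbitrary functions of $\omega$. Hypothesis {\bf (M$_\DD$)}, which is assumed in \cite[Theorem 4.2]{CS}, is not needed. The proof consists of two lemmas, both phrased in terms of
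\[
q_i(\va)=\max\{\|\va^+\|,\,|\va^i(0)|\},\qquad\va\in C .
\]
Quasimonotonicity says that $G^i(t,\va)\le G^i(t,\chi)$ when $q_i(\va-\chi)=0$. The first lemma, in which $\omega$ is fixed, makes this quantitative.

\begin{Lemma}\label{le-drift}
Let $\DD$ be convex with nonempty interior and let $G$ be quasimonotone on $[s,\tau]\times\DD$. For each bounded $B\subseteq C_\DD$ there is $K\ge0$ such that
\[
G^i(t,\va)-G^i(t,\chi)\le Kq_i(\va-\chi)\qquad\mbox{for all } i,\ t\in[s,\tau],\ \va,\chi\in B .
\]
\end{Lemma}
\noindent{\bf Proof.}
Let $\DD$ contain the closed ball with centre $e$ and radius $\rho>0$. We may assume that $B$ is the convex set $\{\va\in C_\DD:\|\va-e\|\le R\}$ with $R\ge\rho$, and that $q:=q_i(\va-\chi)>0$. Define $p\in C$ by
\[
p^j(u)=\max\{\va^j(u)-\chi^j(u),\ \va^i(0)-\chi^i(0)\}.
\]
Then $\|p\|\le q$. Hence, with $\lambda=q/(q+\rho)$, the segments
\[
\tilde\va=(1-\lambda)\va+\lambda(e-\rho p/q),\qquad\tilde\chi=(1-\lambda)\chi+\lambda e
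\]
lie in $B$, within distance $2R\lambda$ of $\va$ and $\chi$ respectively. Their difference $\tilde\va-\tilde\chi=(1-\lambda)(\va-\chi-p)$ is nonpositive, and its $i$-th coordinate vanishes at $0$. So $G^i(t,\tilde\va)\le G^i(t,\tilde\chi)$. If $L$ is a Lipschitz constant of $G$ on $[s,\tau]\times B$, this gives $G^i(t,\va)-G^i(t,\chi)\le4LR\lambda\le(4LR/\rho)\,q$.
\hfill$\Box$

\begin{Lemma}\label{le-gron}
For almost every $\omega$ the following holds for all $\tau>s$ and $K\ge0$. If $\eta\le\eta_*$ and
\begin{equation}\label{one-sided}
g^i(t):=G^i(t,x_t)-\bar G^i(t,y_t)\le Kq_i(x_t-y_t)\qquad\mbox{for all } i,\ t\in[s,\tau],
\end{equation}
then $x\le y$ on $[s,\tau]$.
\end{Lemma}
\noindent{\bf Proof.}
Put $z=x-y$ and write $\dd z^i=g^i\,\dd t+\dd N^i$, where $N^i$ is the difference of the two Kunita integrals. By \eqref{bracket} and the bound on the mixed derivative of $a^{ii}$,
\[
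\frac{\dd\langle N^i\rangle}{\dd t}=a^{ii}(t,x^i,x^i)-a^{ii}(t,x^i,y^i)-a^{ii}(t,y^i,x^i)+a^{ii}(t,y^i,y^i)\le A(t)(z^i)^2 .
\]
Therefore $Z^i=\int_s^\cdot{\bf 1}_{\{z^i\ne0\}}(z^i)^{-1}\dd N^i$ is a well-defined continuous local martingale, and $\dd z^i=g^i\,\dd t+z^i\,\dd Z^i$. Let $E^i=\exp(Z^i-\frac12\langle Z^i\rangle)$ and $w^i=z^i/E^i$. Since $\dd(1/E^i)=(\dd\langle Z^i\rangle-\dd Z^i)/E^i$, the product rule gives, almost surely,
\begin{equation}\label{voc}
w^i(t)=z^i(s)+\int_s^t\frac{g^i(u)}{E^i(u)}\,\dd u\qquad\mbox{for all $i$ and all $t$ before explosion.}
\end{equation}

Fix such an $\omega$, and choose $c$ with $c^{-1}\le E^i\le c$ on $[s,\tau]$ for all $i$. Let $m(t)=\max_{s-r\le u\le t}|z(u)^+|$. At times $u\in[s,\tau]$ with $w^i(u)>0$ we have $q_i(z_u)=\|z_u^+\|\le m(u)$, and so $\dot w^i(u)\le cKm(u)$. Recall that $w^i(s)\le0$. If $w^i(t)>0$, integration from the last zero of $w^i$ before $t$ thus yields $z^i(t)\le c^2K\int_s^tm(u)\,\dd u$. Since $z_s\le0$, it follows that
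\[
m(t)\le c^2K\int_s^tm(u)\,\dd u,\qquad t\in[s,\tau],
\]
and $m=0$ by Gronwall's lemma.
\hfill$\Box$
\medskip

\noindent{\bf Proof of Theorem~\ref{th-cp}.}
Apply Lemma~\ref{le-drift} to $B=\{x_t,y_t:t\in[s,\tau]\}$. In the first case
\[
G^i(t,x_t)-\bar G^i(t,y_t)\le G^i(t,x_t)-G^i(t,y_t)\le Kq_i(x_t-y_t),
\]
and Lemma~\ref{le-gron} gives $x\le y$. In the second case we get in the same way $\bar G^i(t,y_t)-G^i(t,x_t)\le Kq_i(y_t-x_t)$, and we use Lemma~\ref{le-gron} with the two equations interchanged.
\hfill$\Box$

\begin{Remark}
{\rm The condition $x_t,y_t\in C_\DD$ includes the initial segments. This is implicit in \cite{CS}, where the hypotheses on $C_\DD$ are applied to $x_t$ and $y_t$, and it cannot be dropped. Take $d=1$, $s=0$, $M=0$, $\DD=[0,\infty)$, $G(t,\va)=(-\va(-r))^+$, $\bar G=0$ and $\eta(u)=\eta_*(u)=u$. Then $G=\bar G$ on $C_\DD$, but $x(t)=rt-t^2/2>0=y(t)$ on $(0,r]$.}
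\end{Remark}

\section{Order preservation for all initial data}\label{sect5}
Solutions of \eqref{pair} are determined only up to a null set, so a null set must appear in Theorem~\ref{th-cp}. In \cite{CS} it is suppressed: $b^i$ is assumed to depend on $x^i$ only, and solutions are understood as those of \eqref{rde}. This convention relies on the following property, stated there as Propositions 2.2 and 2.3.
\medskip

\noindent{\bf Hypothesis (W).} For each drift $H+b$ satisfying {\bf (G)} there is a set of full measure on which \eqref{rde} has, for every $\eta\in C$, a unique solution up to explosion. This solution depends continuously on $\eta$, uniformly on compact subintervals of its interval of existence. For fixed $\eta$ it solves \eqref{sfde}.
\medskip

Under this convention a density argument gives one null set for all initial data. This is the form needed for order-preserving random dynamical systems in \cite[Section 5]{CS}.

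\begin{Corollary}\label{co-all}
Assume {\bf (W)}, and fix $s$ and a closed convex set $\DD$ with nonempty interior. On one set of full measure, both assertions of Theorem~\ref{th-cp} hold for the solutions given by \eqref{rde}, for all $\eta,\eta_*$ and $\tau$ simultaneously.
\end{Corollary}
\noindent{\bf Proof.}
Consider the first assertion. Solutions close to $x$ and $y$ may leave $\DD$, so we penalize $\varrho(\va)={\rm dist}(\va,C_\DD)$ and put
\[
G_k^i=G^i-k\varrho,\qquad\bar G^i_k=\bar G^i+k\varrho,\qquad k=0,1,2,\dots
\]
Let $Q$ be a countable dense subset of $\{(\eta,\eta_*)\in C\times C:\eta\le\eta_*\}$. Discard the null sets of {\bf (W)} and of Lemma~\ref{le-gron} for all pairs $(G_k,\bar G_k)$ and all data in $Q$.

Fix a remaining $\omega$ and let $x,y,\tau$ satisfy the assumptions. Let $\va,\chi\in C$ be within distance $1$ of $x_t,y_t$, where $t\in[s,\tau]$. Choose $\va',\chi'\in C_\DD$ with $\|\va-\va'\|\le2\varrho(\va)$ and $\|\chi-\chi'\|\le2\varrho(\chi)$. All these segments lie in a fixed ball. Let $L$ be a Lipschitz constant of $G$ and $\bar G$ on this ball, and let $K$ be given by Lemma~\ref{le-drift} for its intersection with $C_\DD$. Since $G^i(t,\va')-\bar G^i(t,\chi')\le Kq_i(\va'-\chi')$ and $q_i$ is $1$-Lipschitz,
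\begin{equation}\label{pen}
G^i_k(t,\va)-\bar G^i_k(t,\chi)\le Kq_i(\va-\chi)+(2K+2L-k)\big(\varrho(\va)+\varrho(\chi)\big).
\end{equation}
Take $k\ge2K+2L$. As $\varrho(x_t)=\varrho(y_t)=0$, the paths $x,y$ also solve \eqref{rde} for $G_k,\bar G_k$ on $[s,\tau]$. By {\bf (W)} they are uniform limits of such solutions $x^{(n)},y^{(n)}$ with data in $Q$. For large $n$, \eqref{pen} and Lemma~\ref{le-gron} give $x^{(n)}\le y^{(n)}$, and hence $x\le y$. For the second assertion, reverse the signs of the penalties and interchange the equations.
\hfill$\Box$

\begin{Remark}
{\rm For slightly smoother flows our proof works for every $\omega$, $s$, $\eta$ and $\eta_*$, without {\bf (W)}. The map $\Psi_t^{-1}$ acts on the $i$-th coordinate by an increasing diffeomorphism $\xi^i(t,\cdot)$. Suppose that its derivative $\kappa^i(t,\cdot)>0$ is Lipschitz, uniformly on compact sets of space and time, as it is for a $C^2$ flow. For solutions $x,y$ of \eqref{rde} with $H=G-b$ and $\bar H=\bar G-b$, put $w^i=\xi^i(t,x^i)-\xi^i(t,y^i)$. Then $w^i=z^i/E^i$ with $1/E^i=\int_0^1\kappa^i(t,y^i+\theta z^i)\,\dd\theta$, and \eqref{one-sided} gives
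\[
\dot w^i=\kappa^i(t,x^i)H^i(t,x_t)-\kappa^i(t,y^i)\bar H^i(t,y_t)=\kappa^i(t,x^i)g^i+O(|z^i|)\le K'q_i(z_t)
\]
on $[s,\tau]$. This replaces \eqref{voc}, and the rest of the proof of Theorem~\ref{th-cp} is unchanged.}
\end{Remark}

We close by showing that {\bf (W)} cannot simply be omitted from Corollary~\ref{co-all}. For $\delta<1/2$ it does not follow from {\bf (M)} and {\bf (G)}, so \cite[Proposition 2.3]{CS} needs a stronger regularity assumption. The example is related in spirit to Davie's non-uniqueness examples for rough differential equations \cite{Da}.

\begin{Example}\label{ex}
{\rm Let $d=1$, $s=0$, $b=0$ and $0<\delta<1/2$. The noise will be switched on and off. While it is off, the initial segment steers the solution to a point at which the next burst of noise is expanding.

Choose $1<\alpha<\beta$ with $\mu:=\alpha/2+\beta\delta<1$, and note that $\mu>1/2$. Put $h_n=n^{-\alpha}$, $\ell_n=n^{-\beta}$, $t_n=2\sum_{k\ge n}h_k$, $u_n=t_n-h_n$ and $r=t_1$. The intervals $J_n=[t_{n+1},u_n]$ and $I_n=[u_n,t_n]$ have length $h_n$ and cover $(0,r]$. Take $f\in C_c^\infty(\RR)$ with $f(v)=v$ on $[-1,1]$ and $f(v)=3-v$ on $[2,4]$. For a Brownian motion $W$ let
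\[
M(t,v)=\int_0^t\sigma(u,v)\,\dd W(u),\qquad\sigma(u,v)=\sum_n{\bf 1}_{I_n}(u)\,\ell_n^{1+\delta}f(v/\ell_n).
\]
The field $M$ is a uniformly convergent series of continuous fields. Moreover $\sigma$, $\partial_v\sigma$ and the $\delta$-H\"older seminorm of $\partial_v\sigma(u,\cdot)$ are uniformly bounded, so {\bf (M)} holds. Let $G(t,\va)=H(t,\va)$ be $\va(-r)$ truncated at $\pm6$. This drift is bounded, Lipschitz and quasimonotone for $\DD=\RR$.

Almost surely, for every $n$, the flow is the identity on $J_n$, while for $t\in I_n$
\begin{gather*}
\Psi_{u_n,t}(v)=vE_n^+(t),\qquad\Psi_{u_n,t}(3\ell_n+v)=3\ell_n+vE_n^-(t),\\
E_n^\pm(t)=\exp\big(\pm\ell_n^\delta(W(t)-W(u_n))-\tfrac12\ell_n^{2\delta}(t-u_n)\big),
\end{gather*}
provided that $|v|\max_{I_n}E_n^\pm<\ell_n$ for the sign in question. Indeed, the equation is linear near $0$ and near $3\ell_n$, which gives these identities for rational $v$, and the flow is continuous.

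The variables $\nu_n=h_n^{-1/2}(W(t_n)-W(u_n))$ are independent and standard normal. Set $(p_n,E_n)=(0,E_n^+)$ if $\nu_n\ge0$, and $(p_n,E_n)=(3\ell_n,E_n^-)$ otherwise. Then $\log E_n(t_n)=n^{-\mu}|\nu_n|-\frac12n^{-2\mu}$. Define $\Delta_{n+1}=\Delta_n/E_n(t_n)$, starting from some $\Delta_1>0$. As $\mu>1/2$, the series $\sum n^{-2\mu}$ and $\sum n^{-\mu}(|\nu_n|-{\mathbf E}|\nu_n|)$ converge almost surely. As $\mu<1$, it follows that $\Delta_n$ decays faster than any power of $n$. Also $E_n\le\exp(2\max_{[0,r]}|W|)$. So we can choose $\Delta_1=\Delta_1(\omega)$ so small that $\Delta_{n+1}\max_{I_n}E_n<\ell_n$ for all $n$.

Let $y=p_n$ on $I_n$. On $J_n$ let $y$ pass smoothly from $p_{n+1}$ to $p_n$, with zero derivative at the ends and $|\dot y|\le6\ell_n/h_n=6n^{\alpha-\beta}$. With $y(0)=0$ we have $y\in C^1[0,r]$ and $\dot y(0)=0$. Define a second continuous path by
\[
x(0)=0,\qquad x=y+\Delta_{n+1}\ \mbox{ on }J_n,\qquad x=y+\Delta_{n+1}E_n\ \mbox{ on }I_n .
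\]
Give both paths the initial segment $\eta(u)=\dot y(u+r)$, which vanishes at $u=0$. Then $H(t,x_t)=H(t,y_t)=\dot y(t)$ on $[0,r]$. On $I_n$ this drift is zero and both paths follow the flow. On $J_n$ the map $\Psi_t$ does not depend on $t$ and both paths have derivative $H$. Thus both satisfy \eqref{rde} on $(0,r]$, and by continuity on $[0,r]$.

For almost every $\omega$ we have found two solutions of \eqref{rde} with the same initial segment and with $x>y$ on $(0,r]$. This does not conflict with Theorem~\ref{th-cp}, because $\eta$ depends on the future of $W$.}
\end{Example}

\end{document}
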